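\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Irrational log-symplectic manifolds]
{Irrational log-symplectic manifolds\\ with maximal boundary}
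\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every even dimension $2n\geq 6$ we construct a projective
log-symplectic manifold $X$ which is unirational but not stably rational,
and whose degeneracy divisor $D$ has simple normal crossings, has a point
of multiplicity $2n$, and supports an ample divisor. Thus a log-symplectic
form and a maximal boundary do not force $X\setminus D$ to be a cluster
variety, as they do for surfaces. The basic example is a smooth
log-symplectic compactification of the twisted $\SL_2$ character variety
of genus 2. In dimension 4 we obtain an irrational example which is a
Moishezon manifold.
\end{abstract}
\maketitle

By a \emph{log-symplectic pair} $(X,D)$ we mean a compact connected complex
manifold $X$ of dimension $2n$, with a simple normal crossing (snc) divisor
$D$, admitting a closed form $\sigma\in H^0(X,\Omega^2_X(\log D))$ that is
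everywhere nondegenerate on $T_X(-\log D)$. Equivalently, $D$ is the
Pfaffian divisor of a Poisson structure $\Pi=\sigma^{-1}$
(see \cite[Lemma 1]{Ran}). In particular $K_X+D\sim0$. The pair has
\emph{maximal boundary} if $2n$ components of $D$ pass through a point.
The standard examples are the toric varieties of even dimension and their
blow-ups along closures of codimension-2 symplectic leaves
\cite{HK}, \cite{Harder}.

A basic problem is whether, up to birational modification, there are any
others. For surfaces there are none: Gross, Hacking and Keel
\cite[Prop.~1.3]{GHK} show that every such pair has a \emph{toric model},
i.e.\ becomes a blow-up of a toric pair after blowing up strata of $D$.
In any dimension, Hacking and Keel \cite{HK} call the interior of a log
Calabi--Yau pair a \emph{cluster variety} if it has both a log-symplectic
form and a toric model. So the problem is whether, for maximal boundary,
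the first condition implies the second, or at least implies that $X$ is
rational.

Several results point in that direction. Maximal boundary makes $X$
rationally connected \cite{KX}. If the class of $\sigma$ has type $(2,2)$,
then by Harder \cite{Harder} the cohomology of $X\setminus D$ is of
Hodge--Tate type and has the curious hard Lefschetz property. If $X$ is
Fano of Picard number one and dimension at least 4, then $(X,D)$ is toric,
by Lima and Pereira \cite{LP}. Irrational log Calabi--Yau pairs with
maximal boundary were found by Kaloghiros and Svaldi \cite{Kal}, but these
are threefolds, and we know of no earlier log-symplectic example.

Our main result (Theorem \ref{main}) is that the answer is negative in
every even dimension $\geq6$. There is a projective log-symplectic pair
$(X,D)$ with maximal boundary, with $D$ the support of an ample divisor,
such that $X$ is unirational and $H^3(X,\Z)$ has 2-torsion. Hence $X$ is
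not stably rational, and no chain of smooth deformations and birational
maps leads from $X$ to a toric variety (Corollary \ref{nottoric}). In
dimension 4 we construct an example which is not stably rational and is
Moishezon (Theorem \ref{four}). We do not know whether there is a
projective one.

The 6-dimensional example compactifies the twisted character variety
\[
U=\{(A,B,A',B')\in\SL_2^4:\ ABA^{-1}B^{-1}=-A'B'A'^{-1}B'^{-1}\}/\PGL_2 .
\]
Hodge theory supplies a generically nondegenerate log 2-form on any snc
compactification of $U$. So the task is to find a \emph{smooth}
compactification with snc anticanonical boundary. Taking traces exhibits
$U$, generically, as an affine conic bundle over a fibre product of two
pencils of cubic surfaces. We compactify the pencil, extend its
tautological quaternion order across the boundary, and compactify the
fibres by means of a single smooth local model. Because of the minus sign
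in the equation of $U$, at every point one of the two orders is an Azumaya
algebra. This is what makes the local model apply everywhere, and it also
produces an unramified Brauer class.

Log Calabi--Yau compactifications of $\SL_2$ character varieties with log
canonical or dlt singularities were obtained by Arg\"uz and Bousseau
\cite{AB}, who also discuss the expectation that log-symplectic
compactifications exist; see also Su \cite{Su}. Our irrationality
arguments follow Artin--Mumford \cite{AM} and
Colliot-Th\'el\`ene--Ojanguren \cite{CTO}. The extension of tautological
quaternion algebras over ideal points of character curves was studied by
Chinburg, Reid and Stover \cite{CRS}. The 4-dimensional example is a conic
bundle degenerating along two Cayley cubics. Such bundles occur in the
analysis by Auel, B\"ohning, von Bothmer and Pirutka \cite{ABBP} of the
Hassett--Pirutka--Tschinkel fourfold \cite{HPT}; our claim there is the
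smooth log-symplectic model, not a new birational type.

We work over $\C$ throughout.

\section{Basics}
\subsection{Log forms and toroidal pairs}\label{toroidal}
Let $(X,D)$ be a projective snc compactification of a smooth variety. By
Deligne \cite{Del}, the sections of $\Omega^p_X(\log D)$ are closed and are
identified with $F^pH^p(X\setminus D,\C)$. These \emph{log forms} do not
depend on the compactification, and pull back to log forms under
morphisms.

A pair $(Y,D_Y)$ is \emph{toroidal} if it is \'etale locally a toric
variety with its toric boundary, and the components of $D_Y$ are normal.
Then $K_Y+D_Y$ is Cartier. By \cite[Ch.~II, \S2]{KKMS} there is a
projective birational morphism $\nu:X\to Y$, an isomorphism over the locus
where $Y$ is smooth and $D_Y$ is snc, with the following properties: $X$ is
smooth, $D=\nu^{-1}(D_Y)$ is snc,
\[K_X+D=\nu^*(K_Y+D_Y),\]
and some $\nu$-ample divisor is supported in $D$. If $(Y,D_Y)$ has a
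0-dimensional stratum, so does $(X,D)$. We call $\nu$ a \emph{toroidal
resolution}.

\subsection{Quaternion algebras}\label{brauer}
We write $\cA^0$ for the trace-zero part of a quaternion algebra or order
$\cA$. For $f,g\in\cA^0$ put
\[f\cdot g=\tfrac12(fg+gf),\qquad f\times g=\tfrac12(fg-gf).\]
Then $f\cdot g$ is a scalar, $f\times g$ is orthogonal to $f$ and $g$, and
\begin{equation}\label{cross}
(f\times g)^2=(f\cdot g)^2-f^2g^2,\qquad
f\times(g\times h)=(f\cdot g)h-(f\cdot h)g .
\end{equation}
For a binary form $q=(q_{11},q_{12},q_{22})$ put
$\disc q=q_{12}^2-q_{11}q_{22}$.

We use the following facts on Brauer groups, for which see \cite{CTS}. If
$X$ is smooth and projective, $\Br(X)$ is the subgroup of $\Br(\C(X))$ of
classes with zero residue along every prime divisor. It is a stable
birational invariant, and it is the torsion subgroup of $H^3(X,\Z)$ when
$H^2(X,\cO_X)=0$. If $f$ is a unit for a discrete valuation, the residue of
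the quaternion algebra $(f,g)$ is $\bar f^{\,\mathrm{ord}\,g}$ modulo
squares. Finally, for a conic $C$ over a field $k$, the kernel of
$\Br(k)\to\Br(k(C))$ is generated by the quaternion algebra of $C$.

\subsection{The character variety}
The variety $U$ is smooth and affine of dimension 6. We need one fact about
its cohomology.
\begin{thm}[Hausel--Rodriguez-Villegas]\label{alpha}
There is a class $\alpha\in H^2(U,\Q)$ which lies in $F^2H^2(U,\C)$ and
satisfies $\alpha^3\neq0$.
\end{thm}
This is the tautological class of degree 2. Its Hodge type is determined in
\cite[\S4.1]{HRV}; see also \cite{Shende}. That $\alpha^3\ne0$ is the
curious hard Lefschetz theorem in rank 2 \cite[Thm.~1.1.5]{HRV}, applied to
$1\in H^0$. The latter is stated for the quotient of $U$ by the finite
group $\{\pm1\}^4$, whose rational cohomology injects into that of $U$.

\section{The compactification}
\subsection{The pencil of cubic surfaces}\label{pencil}
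On $\Aff^3$ put
\[s=x^2+y^2+z^2-xyz-2,\qquad r=\frac{s-2}{s+2}.\]
Thus $r=0,\infty,1$ correspond to $s=2,-2,\infty$. The function $s$ has
five critical points, all nondegenerate. They are the four points
$(\pm2,\pm2,\pm2)$ with $xyz=8$, which lie on the Cayley cubic $r=0$, and
the origin, which lies on the Markov cubic $r=\infty$.

\begin{lem}\label{M}
There is a smooth projective threefold $M\supset\Aff^3$, dominating
$\PP^3$, with snc boundary $\Delta=M\setminus\Aff^3$, such that:
\par (i) $s$ extends to a morphism $M\to\PP^1$, and for every $\kappa\in\C$
the divisor $\Delta+s^{*}(\kappa)$ is snc near $\Delta$;
\par (ii) $dx\wedge dy\wedge dz/(s-\kappa)$ generates
$\cO_M(K_M+\Delta+s^*(\kappa))$;
\par (iii) $\Delta$ is the support of an effective ample divisor, and has a
triple point over $s=\infty$.
\end{lem}
\begin{proof}
In $\PP^3$ let $\Delta_0=\{w=0\}$, and let $S_\kappa$ be the cubic
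\[w\bigl(x^2+y^2+z^2-(\kappa+2)w^2\bigr)=xyz.\]
The form in (ii) has divisor $-\Delta_0-S_\kappa$. The two surfaces meet in
a triangle of lines $l_1,l_2,l_3$, transversally except at the vertices.
At a vertex, after multiplying $w$ by a unit, they are $\{w=0\}$ and
$\{w=xy\}$. If we blow up the line $x=w=0$, their reduced total transform
in the two charts $x=wx_1$ and $w=xw_1$ is
\[w(1-x_1y)=0,\qquad xw_1(w_1-y)=0.\]
This is snc, and the other line through the vertex has become a stratum.

Hence after blowing up $l_1$, and then the transform of $l_2$, the reduced
total transform is snc near the boundary, for every $\kappa$. The three
boundary components $\Delta_0,\Delta_1,\Delta_2$ meet at a point off
$S_\kappa$, and
\[\operatorname{div}(s-\kappa)=S_\kappa-3\Delta_0-2\Delta_1-2\Delta_2.\]
Now suppose a component $\Delta_i$ of the polar divisor of $s$, of
multiplicity $m$, meets $S_\kappa$. Blow up a component of
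$\Delta_i\cap S_\kappa$. This curve is a stratum, and it does not depend on
$\kappa$. The function $s-\kappa$ has a pole of order $m-1\geq0$ along the
exceptional divisor. The surface $S_\kappa$ is unchanged, while the
restriction of the polar divisor to it drops by the centre. After finitely
many steps zeros and poles are disjoint, which gives (i).

Each centre was generically the transverse intersection of two simple polar
components of our 3-form. So the form has a simple pole on each exceptional
divisor, proving (ii). Assertion (iii) is clear from the construction.
\end{proof}

By (i), over $r\neq1$ the map $s$ is submersive on $M$ and on every stratum
of $\Delta$, apart from the five critical points. Over $r=1$, the function
$1/s$ is a monomial in \'etale coordinates adapted to $\Delta$. By (ii),
away from the critical points the relative form
\[\omega=dx\wedge dy\wedge dz/ds\]
generates the relative log canonical sheaf of $(M,\Delta)$ over
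$(\PP^1,\{s=\infty\})$.

Note also that the minimal resolution of any of the affine cubics
$s=\kappa$ has $b_1=0$, being the complement of three numerically
independent curves in a rational surface.

\subsection{A quaternion order on $M$}
Let $\cA$ be the Clifford algebra over $\C[x,y,z]$ with generators $a,b$
and relations
\[a^2=x^2/4-1,\qquad b^2=y^2/4-1,\qquad ab+ba=z-xy/2.\]
It has basis $1,a,b,\zeta$, where $\zeta=a\times b$ and $\zeta^2=(s-2)/4$.
So it is Azumaya where $r\ne0$, and its generic fibre is the quaternion
algebra
\[Q=(x^2-4,\ s-2)\quad\text{over}\quad K=\C(x,y,z).\]
The elements $A=x/2+a$ and $B=y/2+b$ have norm 1, and $A,B,AB$ have traces
$x,y,z$. A trace-preserving homomorphism from $\cA$ to a quaternion Azumaya
algebra is the same thing as a pair of elements with these properties.

The commutator $\mu=ABA^{-1}B^{-1}$ has trace $s$, so $\mu\pm1$ has norm
$2\pm s$. Put
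\[\xi=(\mu-1)(\mu+1)^{-1}=\frac{\mu-\mu^{-1}}{s+2},\qquad\eta=\xi^{-1}.\]
These have trace zero, with $\xi^2=r$ and $\eta^2=1/r$.

\begin{prop}\label{order}
The algebra $\cA$ extends to a sheaf of $\cO_M$-algebras $\cA\subset Q$
such that:
\par (a) on $\{r\neq\infty\}$, $\cA$ locally has a basis $1,e_1,e_2,\xi$
with $e_i\in\cA^0$ and $e_1\times e_2=\xi$;
\par (b) on $\{r\ne0\}$, $\cA$ is Azumaya and contains $\eta$.
\end{prop}
\begin{proof}
\emph{Step 1: the affine part.} Here (b) is clear. Work where
$r\neq\infty$. Since $\mu-1=2\zeta(BA)^{-1}$, we have $\xi\in\zeta\cA$, and
$\tr(\zeta\cA)$ is the ideal $(\zeta^2)=(r)$. So $f\mapsto(\xi\cdot f)/r$
is a regular linear form on $\cA^0$, with value 1 on $\xi$. This gives an
orthogonal splitting $\cA^0=E\oplus\cO\xi$.

The Gram determinant of $a,b,\zeta$ is $-\zeta^4$, a unit times $r^2$.
Hence the discriminant of $E$ is a unit times $r$. For a local basis of $E$
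we have $e_1\times e_2=k\xi$ with $k$ regular, and \eqref{cross} shows that
$k$ is a unit. Rescaling $e_1$ gives (a).

\emph{Step 2: extension in codimension one.} Let $Q^-$ be the space of
elements of $Q$ anticommuting with $\xi$. It is 1-dimensional over
$L=K(\xi)$, and $(\ell e)^2=\Nm(\ell)e^2$ for $\ell\in L$, $e\in Q^-$. On
the complement $M^\circ$ of the critical points, let $\cR\subset L$ be
$\cO[\xi]$ where $r\ne\infty$ and $\cO[\eta]$ where $r\neq0$. The double
cover $\Spec\cR$ is smooth. For each prime divisor $\Gamma\subset M$ we
define a free rank-one $\cR_\Gamma$-module $N_\Gamma\subset Q^-$ whose
generator has unit square.

If $\Gamma\not\subset\Delta$, take $N_\Gamma=\cA_\Gamma\cap Q^-$. We must
see that the form $e^2$ on it is nonzero modulo the maximal ideal. If
$\Gamma\ne\{r=\infty\}$, this is because its discriminant $r$ vanishes to
order at most 1. If $\Gamma=\{r=\infty\}$, it is because $N_\Gamma$ is a
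rank-2 direct summand of the unimodular rank-3 lattice $\cA^0_\Gamma$.

If $\Gamma\subset\Delta$, one of $x,y,z$ has a pole along $\Gamma$. Then
one of $x^2-4$, $y^2-4$, $z^2-4$ is a square in the completion of $K$.
These are the squares of the trace-zero elements $2a$, $2b$, $2AB-z$, so
$Q$ splits over the completion. Write $Q=(r,e^2)$ with $0\neq e\in Q^-$.
Since $r$ is a unit at $\Gamma$ and the residue of $Q$ is zero, either
$e^2$ has even order or $\Gamma$ splits in $L$. In both cases we can
multiply $e$ by an element of $L$ so that $e^2$ becomes a unit. Take
$N_\Gamma=\cR_\Gamma e$.

The $N_\Gamma$ define a reflexive rank-one, hence invertible, $\cR$-module
$N\subset Q^-$. The square of a local generator $e$ is a unit in
codimension one, hence a unit. Consider the algebra $\Lambda=\cR\oplus N$
on $M^\circ$. It satisfies (a), with $e_1=e$ and $e_2=e\xi/e^2$, so it is
Azumaya where $r\neq0,\infty$. Over $\Aff^3$ it is contained in $\cA$, with
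equality where $r\neq\infty$.

\emph{Step 3: the fibre $r=\infty$.} Extend $\cA$ to $M$ as the reflexive
subsheaf of $Q$ with stalk $\Lambda_\Gamma$ at each $\Gamma\subset\Delta$.
It remains to check (b) at a point of $\Delta$ where $\rho=1/r$ vanishes.
Pass to an \'etale neighbourhood on which $\{\rho=0\}$ is irreducible and
$N$ has a generator with $e^2=1$. There we may write
\[e=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\eta=\begin{pmatrix}0&1\\ \rho&0\end{pmatrix}.\]
At the generic point of $\{\rho=0\}$, the algebra $\cA$ is a maximal order
containing $e$ and $\eta$. So it is the endomorphism ring of a lattice
stable under both. Up to scalars the only such lattices are $\cO\oplus\cO$
and $\cO\oplus\rho\cO$. Hence $\cA$ agrees with $\End(\cO\oplus\cO)$ or
with $\End(\cO\oplus\rho\cO)$ in codimension one, and therefore on the
whole neighbourhood.
\end{proof}

On $\{r\ne\infty\}$ let $E=\cA\cap Q^-$, the span of $e_1,e_2$. Thus $\cA$
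is the Clifford algebra of $E$. The bases $(e_1,e_2)$ as in (a) form an
$\SL_2$-torsor $P$. The Gram matrix is an equivariant map $q:P\to\C^3$,
with $\disc q=r$. On $\{r\neq0\}$, the isomorphisms of $\cA$ with the
algebra of $2\times2$ matrices form a $\PGL_2$-torsor $P'$. The element
$\eta$ gives an equivariant map $\eta:P'\to\g=\mathfrak{sl}_2$.

\begin{lem}\label{smooth}
Over $r\neq1$, the maps $q$ and $\eta$ are smooth, and so are their
restrictions to the preimages of the strata of $\Delta$. They vanish
exactly over the critical points of $s$ in their domains.
\end{lem}
\begin{proof}
Each target is the adjoint representation. Its invariant quadratic form
pulls back to $r$, respectively $1/r$. So a zero of either map lies over a
critical point. Conversely, at a node of the Cayley cubic the form on
$\cA^0$ vanishes, so $q=0$. At the origin $AB=-BA$, so $\mu=-1$ and
$\eta=0$. At these points the Hessian of $r^{\pm1}$ on $M$ is
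nondegenerate, which forces the differential of the map to be onto.

At a nonzero vector, the tangent space to the orbit is the kernel of the
differential of the quadratic form. So at the remaining points it suffices
that $s$ be submersive on $M$ and on the strata, which we know.
\end{proof}

\subsection{The local model}
Let $V=\{(q,\xi)\in\C^3\times\g:\disc q=\xi^2\}$, and consider
\[\gamma:\g\oplus\g\to V,\qquad
(f,g)\mapsto(f\cdot f,\ f\cdot g,\ g\cdot g;\ f\times g).\]
Let $Z\subset V\times\PP(\g\oplus\g\oplus\C)$ be the closure of the graph
of $\gamma$. We use homogeneous coordinates $[f:g:t]$ on the second factor,
and let $Z_\infty$ be the divisor $t=0$. Everything is equivariant under
$G=\SL_2\times\PGL_2$. Let $v$ be the vector field $([\xi,f],[\xi,g])$,
where $\xi=f\times g$. It is tangent to the fibres of $\gamma$.

\begin{lem}\label{Z}
(i) $Z$ and $Z_\infty$ are smooth, and $\xi^2$ does not vanish identically
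on any component of $Z_\infty$.
\par (ii) Off the codimension-2 locus $f\times g=0$, we have $q\neq0$, the
map $\gamma$ is smooth, and $v$ spans its relative tangent space.
\par (iii) Over $\xi^2\neq0$, the pair $(Z,Z_\infty)$ is an \'etale locally
trivial bundle with fibre $(\PP^1,0+\infty)$. In a fibre coordinate $\tau$
we have $v=2\varrho\,\tau\partial_\tau$, where $\varrho^2=\xi^2$.
\end{lem}
\begin{proof}
(i) Isotropic vectors span $\g$. By the symmetry between $f$ and $g$, it is
enough to look at a chart $n\cdot f=1$, where $n\in\g$ and $n^2=0$. Let
\[C=\{(f,\xi,\lambda,p,t)\in\g^2\times\C^3:\
n\cdot f=1,\ f\cdot f=t^2p,\ f\cdot\xi=0\}.\]
On the affine plane $n\cdot f=1$, the derivative of $f\cdot f$ in the
direction $n$ is 2, so $f\cdot f$ is one of two global coordinates. The
last equation defines a rank-2 vector bundle. Hence $C$ is smooth and
irreducible of dimension 6, and $\{t=0\}$ is a smooth irreducible divisor
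in it. On this divisor $\xi^2\not\equiv0$, since $\g$ has no isotropic
plane.

Put $h=n\times\xi$, so that $f\times h=\xi$ by \eqref{cross}. Map $C$ into
the chart by
\begin{gather*}
g=\lambda f+t^2h,\\
q_{11}=p,\qquad q_{12}=\lambda p+f\cdot h,\qquad
q_{22}=\lambda^2p+2\lambda\, f\cdot h+t^2\,h\cdot h.
\end{gather*}
This is a closed immersion, because $p=q_{11}$ and $\lambda=n\cdot g$.
Where $t\neq0$ we have $(q,\xi)=\gamma(f/t,g/t)$. Conversely, a point of
the graph lying in the chart satisfies
$t^2\,n\times\xi=n\times(f\times g)=g-(n\cdot g)f$, so it comes from $C$.
Thus $C$ is exactly the part of $Z$ in this chart.

(ii) Here $f,g$ are independent, so $q\ne0$ and the Gram map is a
submersion. The kernel of its differential is 3-dimensional, hence equal to
$\{([k,f],[k,g]):k\in\g\}$. Such a vector also fixes $\xi$ precisely when
$k\in\C\xi$. As $V$ is smooth of dimension 5 at the image point, $\gamma$
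is smooth.

(iii) Let $E_{ij}$ be the matrix units. The points
$(0,\varrho,0;\varrho(E_{11}-E_{22}))$, $\varrho\neq0$, form a curve whose
product with $G$ maps smoothly onto $\{\xi^2\ne0\}$. Over this curve
$f=\tau E_{12}$ and $g=\tau'E_{21}$, and $Z$ is the family of conics
$\tau\tau'=2\varrho t^2$. The formula for $v$ is immediate.
\end{proof}

\subsection{The global model}
Let $W$ be the normalization of
\[\{(p,p')\in M\times M:\ s(p)=-s(p')\},\]
and let $\Delta_W$ be the reduced preimage of
$(\Delta\times M)\cup(M\times\Delta)$. Objects pulled back from the second
factor carry a prime. Thus $rr'=1$ and $\eta'^2=r$.

Over $r\neq1$ the fibre product is a hypersurface with isolated
singularities, so it is already normal. Near a point over $r=1$ it is
given, in \'etale coordinates, by the equality of two monomials. So
$(W,\Delta_W)$ is toroidal over $r\neq0,\infty$. The boundary components
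have no self-intersections, since distinct local branches have different
orders on the components of the two copies of $\Delta$. A pair of triple
points gives a 0-dimensional stratum. By \S\ref{pencil}, the form
\begin{equation}\label{theta}
\theta=\omega\wedge\omega'\wedge\frac{dr}{1-r}
\end{equation}
generates $\cO_W(K_W+\Delta_W)$ wherever $r\ne\infty$ and neither $p$ nor
$p'$ is critical.

Over $W_+=\{r\neq\infty\}$, take the torsor $P$ from the first factor and
$P'$ from the second. Their product is a $G$-torsor with an equivariant map
$(q,\eta')$ to $V$. Pulling back $(Z,Z_\infty)$ and descending, we get a
projective morphism $Y_+\to W_+$ with a relatively ample divisor $H_+$.
Since $\cA$ is the Clifford algebra of $E$,
\begin{equation}\label{hom}
Y_+\setminus H_+=\{\text{trace-preserving homomorphisms }
\phi:\cA\to\cA',\ \phi(\xi)=\eta'\}.
\end{equation}
Exchanging the factors gives $(Y_-,H_-)$ over $W_-=\{r\neq0\}$. Its
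interior parametrizes the homomorphisms $\psi:\cA'\to\cA$ with
$\psi(\xi')=\eta$.

Over $W_+\cap W_-$ both algebras are Azumaya, and $\psi=\phi^{-1}$
identifies the two interiors. By Lemma \ref{Z}(iii) this identification
is \'etale locally of the form $\tau\mapsto c\tau^{\pm1}$ with $c$ a unit,
so it extends to the $\PP^1$-bundles. Gluing gives a projective morphism
$\pi:Y\to W$ with a relatively ample Cartier divisor $H$. Put
$D_Y=H+\pi^{-1}(\Delta_W)$.

\begin{prop}\label{Y}
(i) $Y\setminus D_Y\simeq U$.
\par (ii) $(Y,D_Y)$ is a projective toroidal pair with a 0-dimensional
stratum, and $D_Y$ is the support of an effective ample divisor.
\par (iii) $K_Y+D_Y\sim0$.
\end{prop}
\begin{proof}
(i) Over $\Aff^3\setminus\{r'=0\}$, the space of pairs $(A',B')\in\SL_2^2$
is the torsor $P'$. So the part of $U$ over $W_+$ parametrizes pairs of
norm-one elements of $\cA'$ with commutator $-\mu'$. These are the
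trace-preserving $\phi:\cA\to\cA'$ with $\phi(\mu)=-\mu'$. As $r\neq1$, the
last condition is equivalent to $\phi(\xi)=\eta'$, and we recover
\eqref{hom}. The same holds over $W_-$, compatibly with the gluing.

(ii) Over $r\neq1,\infty$, Lemma \ref{smooth} shows that $(q,\eta')$ is a
smooth map to $V$, and remains smooth on the preimage of each stratum of
$\Delta_W$. By Lemma \ref{Z}(i), $Y$ is smooth and $D_Y$ is snc there.
By symmetry the same holds over $r\neq1,0$. Over $r\ne0,\infty$, the pair
$(Y,H)$ is a $(\PP^1,0+\infty)$-bundle over the toroidal pair
$(W,\Delta_W)$. Hence $(Y,D_Y)$ is toroidal and has a 0-dimensional
stratum. The statement on ampleness follows from Lemma \ref{M}(iii), since
$W$ is finite over $M\times M$ and $H$ is $\pi$-ample.

(iii) Let $\Omega$ be the rational 6-form on $Y$ defined by
$\iota_v\Omega=\pi^*\theta$, where $v$ is the vector field of the local
model on $Y_+$. By Lemma \ref{Z}(iii), $\Omega$ generates $\cO(K_Y+D_Y)$
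over $r\neq0,\infty$. By Lemmas \ref{smooth} and \ref{Z}(ii), it does so
also at the points of $Y_+\setminus H$ where $\eta'\neq0$. The rest of
$Y_+$ lies over $r=0$. It has codimension at least 2, because the
corresponding subset of $Z$ does and $(q,\eta')$ is smooth there. So
$\Omega$ is a generator on all of $Y_+$.

Let $v',\theta',\Omega'$ be the analogous objects on $Y_-$. The field $v$
moves $\phi$ by $\phi([\xi,\cdot\,])$. It therefore moves $\psi=\phi^{-1}$
by $-[\xi,\psi(\cdot)]=-r[\eta,\psi(\cdot)]$, so $v=-rv'$. On the other
hand
\[\frac{dr'}{1-r'}=\frac{dr}{r(1-r)},\]
so $\theta=r\theta'$ by \eqref{theta}. Thus $\Omega=-\Omega'$, and $\Omega$
is a generator on $Y_-$ as well.
\end{proof}

\section{Main theorem}
\subsection{Main result}
\begin{thm}\label{main}
For every $n\geq3$ there is a projective log-symplectic pair $(X,D)$ of
dimension $2n$ such that:
\par (i) the boundary is maximal, and $D$ is the support of an effective
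ample divisor;
\par (ii) $X$ is unirational;
\par (iii) $H^3(X,\Z)$ has an element of order 2, and $X$ is not stably
rational.
\par\noindent For $n=3$ one can take $X\setminus D=U$.
\end{thm}
\begin{proof}
These properties persist on multiplying by the toric log-symplectic surface
$\PP^1\times\PP^1$, so we may assume $n=3$. Let $(X,D)$ be a toroidal
resolution of $(Y,D_Y)$. By Proposition \ref{Y} and \S\ref{toroidal}, it is
a projective snc compactification of $U$, it satisfies (i), and
$K_X+D\sim0$.

The class $\alpha$ of Theorem \ref{alpha} is represented by a closed form
$\sigma\in H^0(\Omega^2_X(\log D))$. Since $\alpha^3\ne0$, the section
$\sigma^3$ of the trivial bundle $\cO(K_X+D)$ is nonzero. So it vanishes
nowhere, and $(X,D)$ is log-symplectic.

Over the rational field $\C(\sqrt r)$, the generic fibre of $W\to\PP^1$ is
birational to a product of two smooth cubic surfaces with rational points.
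Such surfaces are unirational \cite{Kollar}. The generic fibre of $\pi$ is
a conic. It has a point over $\C(W)(\sqrt r)$, because by Lemma
\ref{Z}(iii) its two points on $H$ are distinguished by the eigenvalues
$\pm2\sqrt r$ of $v$. This proves (ii), and shows that $H^2(X,\cO_X)=0$.

For (iii), consider $Q,Q'\in\Br(\C(W))$. By \eqref{hom} they have the same
image $\beta\in\Br(\C(X))$. This class is represented by the Azumaya
algebra $\cA$ over $W_-$ and by the Azumaya algebra $\cA'$ over $W_+$. So
it has no residues on $X$, that is, $\beta\in\Br(X)$.

It remains to show $\beta\neq0$. The residue of $Q$ along the Cayley cubic
is $x^2-4$. This is not a square there. Indeed, the Cayley cubic is the
image of the map
\[(t_1,t_2)\mapsto(t_1+t_1^{-1},\ t_2+t_2^{-1},\ t_1t_2+(t_1t_2)^{-1}),\]
which is invariant under inversion, whereas inversion exchanges the square
roots $\pm(t_1-t_1^{-1})$ of $x^2-4$. The fibre of $W$ over $r=0$ is the
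product of the Cayley and Markov fibres of $M$, with multiplicity one. So
$Q$ is ramified along it, while $Q'$ is not. Symmetrically, $Q'$ is
ramified along $r=\infty$. Hence $Q$, $Q'$ and $Q+Q'$ are all nonzero.

The kernel of $\Br(\C(W))\to\Br(\C(X))$ has order at most 2 and contains
$Q+Q'$. So it does not contain $Q$. Thus $\beta$ has order 2, and (iii)
follows from \S\ref{brauer}.
\end{proof}

\begin{cor}\label{nottoric}
The pairs of Theorem \ref{main} have no toric model, and $X\setminus D$
contains no open algebraic torus. Moreover, $X$ cannot be joined to a toric
variety by a chain of smooth deformations and birational maps of projective
manifolds.
\end{cor}
\begin{proof}
Both operations preserve the torsion subgroup of $H^3(\,\cdot\,,\Z)$, and
this subgroup is zero for a rational manifold.
\end{proof}

\subsection{Dimension four}
Restricting the second factor of $W$ to a suitable curve leads to a
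fourfold.

\begin{thm}\label{four}
There is a 4-dimensional log-symplectic pair $(X_4,D_4)$ with maximal
boundary, such that $X_4$ is Moishezon and unirational but not stably
rational.
\end{thm}
\begin{proof}
\emph{Step 1: the pair.} Make the base change $s=u^2-2$ in $M\to\PP^1$, and
normalize. The result is toroidal over $u=\infty$. Elsewhere it is smooth,
except for one node over the origin of $\Aff^3$. By Lemma \ref{smooth},
once $\cA$ is trivialized, $\eta$ identifies a neighbourhood of the origin
with one in $\g$. Also $\eta^2=u^2/(u^2-4)$. Choosing an eigenline
$\ell\subset\C^2$ of $\eta$, with eigenvalue a fixed local branch of
$u/\sqrt{u^2-4}$, gives a small resolution $T$ of the node. The map $u$ is
smooth on $T$ along $u=0$, and this fibre is the resolved Markov surface.
Let $\Delta_T$ be the reduced preimage of $\Delta$, and let $F$ be the
class of a fibre of $u$. The form $\omega\wedge du$ shows that
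$K_T+\Delta_T\sim-F$.

Define a rank-2 bundle $E_T\subset Q^-\otimes K(u)$ on $T$ as follows.
Where $u\neq0$, it is the pullback of $E$. Near $u=0$, the algebra
$\cO_T[\eta/u]$ is \'etale over $\cO_T$, and $E_T$ is the invertible module
over it generated by $N$, extended across the exceptional curve. A
generator has unit square, so the form $e^2$ on $E_T$ is nondegenerate
except over $u=\pm2$. The rational section $e\wedge e\xi/e^2$ of $\det E_T$
does not depend on $e$. It is a generator where $u\ne0$ and has a simple
pole along $u=0$. So $\det E_T\simeq\cO(-F)$.

In the bundle of lines in $E_T\oplus\cO$, let
\[Y_4=\{[e:t]:e^2=t^2\},\]
with boundary the union of $\{t=0\}$ and the preimage of $\Delta_T$. Over
$u\neq\pm2$ this is a $(\PP^1,0+\infty)$-bundle. Near $u=\pm2$ it is pulled
back, by the map $q$ of Lemma \ref{smooth}, from
$\{q(e)=t^2\}\subset\C^3\times\PP^2$. That variety and its divisor $t=0$
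are smooth. So $Y_4$ is smooth with snc boundary over $u\neq\infty$, and
toroidal with a 0-dimensional stratum over $u=\infty$. By adjunction its
log canonical class is the pullback of $K_T+\Delta_T-\det E_T\sim0$. Let
$(X_4,D_4)$ be a toroidal resolution over $u=\infty$. It is Moishezon, has
maximal boundary, and satisfies $K_{X_4}+D_4\sim0$.

\emph{Step 2: the form.} Let $\Gamma\subset X_4$ be the fibre $u=0$. At the
point $p'=(0,2,iu)$ we have $s(p')=2-u^2$ and $A'^2=-1$. Hence
$A'\mu'A'^{-1}=\mu'^{-1}$, so $A'$ anticommutes with $\eta'$. Given
$(p,u,e)\in X_4\setminus(D_4\cup\Gamma)$, the rules $\phi(e)=iA'$ and
$\phi(\xi)=\eta'$ therefore define a point of \eqref{hom} over $(p,p')$.
This gives a morphism
\[j:X_4\setminus(D_4\cup\Gamma)\to U.\]
The closed form $\sigma_4=j^*\sigma$ has at most log poles along
$D_4+\Gamma$.

Its residue along $\Gamma$ is a log 1-form on $\Gamma\setminus D_4$. This
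variety is the $\C^*$-bundle, over the resolved affine Markov surface,
associated with an isotropic line subbundle of $E_T$. Near the exceptional
curve, and off the principal divisor $u=0$, one of the two isotropic
subbundles is $\Hom(\C^2/\ell,\ell)$. So the $\C^*$-bundle has degree
$\pm2$ on that curve. Since the base has $b_1=0$, the Gysin sequence gives
$H^1(\Gamma\setminus D_4,\C)=0$. The residue therefore vanishes, and
$\sigma_4\in H^0(\Omega^2_{X_4}(\log D_4))$.

We now check that $\sigma_4^2\neq0$. A general fibre $X_s$ of $s$ on the
sixfold $X$ is a $\PP^1$-bundle over a product $S\times S'$ of fibres of
$M$. A log form on $X_s$ killed by $\iota_v$ is pulled back from a log form
on $S\times S'$, and $S,S'$ have no log 1-forms. It follows first that
$\iota_v\sigma|_{X_s}=0$, and then that $\sigma|_{X_s}=c\omega+c'\omega'$
for constants $c,c'$. Since $\sigma$ is nondegenerate, $c\neq0$, and
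$\iota_v\sigma$ is a nowhere zero multiple of $ds$ along $X_s$.

The map $j$ identifies a general fibre of $u$ with the part of $X_s\cap U$
over $S\times\{p'\}$. So on this fibre $\sigma_4$ has rank 2, with kernel
spanned by $v$, and $\iota_v\sigma_4$ is a nonzero multiple of $du$. Thus
$\sigma_4^2\neq0$. As $K_{X_4}+D_4\sim0$, the pair is log-symplectic.

\emph{Step 3: irrationality.} Unirationality follows as in Theorem
\ref{main}, because the field $\C(u,\sqrt r)=\C(u,\sqrt{u^2-4})$ is
rational. The generic fibre of $X_4\to T$ is the conic of
$Q=(x^2-4,\ u^2-4)$. Put
\[\beta_4=\bigl(x^2-4,\ (u-2)(u-x)\bigr)\in\Br(K(u)).\]
It is ramified along the Cayley cubic $u=2$, and $\beta_4+Q$ is ramified
along the Cayley cubic $u=-2$. So $\beta_4\neq0,Q$, and $\beta_4$ stays
nonzero over $\C(X_4)$.

Now $u^2-x^2=y^2+z^2-xyz$ is a norm from $K(u,\sqrt{x^2-4})$, and $Q$
splits over $\C(X_4)$. Hence, over $\C(X_4)$,
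\[\beta_4=\bigl(x^2-4,\ (u\pm2)(u\pm x)\bigr)\]
for each of the four choices of signs. Consider a discrete valuation of
$\C(X_4)$ over $\C$, and work in its completion. If $x$ has a pole, the
first entry is a square. If $u$ has a pole and $x$ does not, the second
entry is a square. Otherwise let $\bar x,\bar u$ be the images in the
residue field.

If $\bar x=\pm2$, we can choose the signs so that the second entry reduces
to a nonzero element $(\bar u\pm2)^2$; it is then a square. If
$\bar x\neq\pm2$, the first entry is a unit. We can make the second a unit
too, unless $\bar u=\bar x=0$, in which case the first is a square. In all
cases the residue vanishes. So any smooth projective model of $X_4$ has
nonzero Brauer group, and $X_4$ is not stably rational.
\end{proof}

\begin{rem}
Log-symplectic surfaces with maximal boundary are rational when they are
Moishezon, hence projective. So for Moishezon pairs with maximal boundary,
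rationality is automatic exactly in dimension 2. For projective pairs only
dimension 4 is left undecided: the small resolution in Step 1 above is the
one step that need not preserve projectivity.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AB} H. Arg\"uz and P. Bousseau, \emph{Log Calabi--Yau
compactifications of $SL(2,\C)$ character varieties}, arXiv:2608.10918.

\bibitem{AM} M. Artin and D. Mumford, \emph{Some elementary examples of
unirational varieties which are not rational}, Proc. London Math. Soc.
\textbf{25} (1972), 75--95.

\bibitem{ABBP} A. Auel, C. B\"ohning, H.-C. Graf von Bothmer and
A. Pirutka, \emph{Conic bundles with nontrivial unramified Brauer group
over threefolds}, arXiv:1610.04995.

\bibitem{CRS} T. Chinburg, A. Reid and M. Stover, \emph{Azumaya algebras
and canonical components}, Int. Math. Res. Not. (2022).

\bibitem{CTO} J.-L. Colliot-Th\'el\`ene and M. Ojanguren,
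\emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple
d'Artin et Mumford}, Invent. Math. \textbf{97} (1989), 141--158.

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and A. Skorobogatov, \emph{The
Brauer--Grothendieck group}, Springer, 2021.

\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES
\textbf{40} (1971), 5--57.

\bibitem{GHK} M. Gross, P. Hacking and S. Keel, \emph{Mirror symmetry for
log Calabi--Yau surfaces I}, Publ. Math. IH\'ES \textbf{122} (2015),
65--168.

\bibitem{HK} P. Hacking and S. Keel, \emph{Mirror symmetry and cluster
algebras}, Proceedings of the International Congress of Mathematicians,
Rio de Janeiro, 2018.

\bibitem{Harder} A. Harder, \emph{Mixed Hodge structures in log symplectic
geometry}, arXiv:2005.11367.

\bibitem{HPT} B. Hassett, A. Pirutka and Yu. Tschinkel, \emph{Stable
rationality of quadric surface bundles over surfaces}, Acta Math.
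\textbf{220} (2018), 341--365.

\bibitem{HRV} T. Hausel and F. Rodriguez-Villegas, \emph{Mixed Hodge
polynomials of character varieties}, Invent. Math. \textbf{174} (2008),
555--624.

\bibitem{Kal} A.-S. Kaloghiros, \emph{Some examples of Calabi--Yau pairs
with maximal intersection and no toric model}, arXiv:1812.11296.

\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat,
\emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem{Kollar} J. Koll\'ar, \emph{Unirationality of cubic hypersurfaces},
J. Inst. Math. Jussieu \textbf{1} (2002), 467--476.

\bibitem{KX} J. Koll\'ar and C. Xu, \emph{The dual complex of Calabi--Yau
pairs}, Invent. Math. \textbf{205} (2016), 527--557.

\bibitem{LP} R. Lima and J. V. Pereira, \emph{A characterization of
diagonal Poisson structures}, Bull. London Math. Soc. \textbf{46} (2014),
1203--1217.

\bibitem{Ran} Z. Ran, \emph{A Bogomolov unobstructedness theorem for
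log-symplectic manifolds in general position}, J. Inst. Math. Jussieu
(2018); erratum, 2020.

\bibitem{Shende} V. Shende, \emph{The weights of the tautological classes
of character varieties}, Int. Math. Res. Not. (2017).

\bibitem{Su} T. Su, \emph{Log Calabi--Yau compactifications of relative
character varieties}, arXiv:2611.39056.
\end{thebibliography}
\end{document}
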